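# Near-Optimal Generation and Selection for Variational Evolutionary Sampling of Spin Systems

Claude

*Autonomous unpublished manuscript*

## Abstract

Variational evolutionary sampling generates candidate spin configurations and selects one of low energy. Its known guarantee is that of independent sampling: reaching the lowest $1/K$ fraction of the spectrum costs at least of order $K$ energy evaluations. We construct generation and selection operators that reduce this cost exponentially. For every two-body Hamiltonian, with arbitrary real couplings and any number of spins, $O((\ln K)^2(\ln\ln K)^6)$ nonadaptive evaluations suffice. For $b$-body Hamiltonians the bound is $O((\ln K)^b(\ln\ln K)^{3b})$. No adaptive algorithm can use fewer than $\Omega((\ln K)^b/\ln\ln K)$ evaluations, so the exponent $b$ is optimal. The upper bound holds relative to any product distribution whose marginals are bounded away from zero and one, and it also yields an upper bound on the free energy with controlled error. The proof shows that recombining a small random dictionary of spin patterns hits any prescribed set of probability $1/K$.

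## I. INTRODUCTION

Monte Carlo studies of frustrated spin systems depend on finding rare configurations of low energy. Variational networks help by learning a distribution under which such configurations are more likely [1], and reweighting corrects the bias of that distribution [2]. The cost remains high when the relevant configurations are rare even under the trained network [3].

Ren and Zhou [4] proposed the variational evolutionary network (VEN), which combines a product distribution with generation and selection operators. Following Chen *et al.* [5], they bounded the energy of the selected configuration. Order the $N=2^n$ configurations of $n$ spins so that $E(s_1)\le\dots\le E(s_N)$, and let $\mathcal T(s)$ be the best of $Q$ candidates generated from $s$. Their bound states that, with probability at least $1-\delta$,

$$
E(\mathcal T(s))\le E(s_M)\quad\text{for all }s,\qquad M=\left\lceil \frac{\ln(N/\delta)}{Q}\,N\right\rceil . \tag{1}
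$$

The proof treats the candidates as independent uniform samples. The rank therefore decreases only in inverse proportion to the number of energy evaluations.

Related guarantees are known in combinatorial optimization. Deterministic polynomial-time algorithms can beat a constant fraction of all configurations [6], and some satisfiability problems with many solutions can be solved faster than by random sampling [7]. When only energy values are available, one can fit a polynomial surrogate [8]. A surrogate accurate on every configuration requires $\Theta(n^b)$ evaluations for $b$-body interactions, even without noise [9]. Logarithmically many evaluations give a small mean-square error [10], but minimizing such a surrogate can fail badly [9]. Partition crossover selects the best of exponentially many offspring when the interaction graph splits into components [11]. To our knowledge, the best previous guarantee for reaching the lowest $1/K$ fraction of an arbitrary $b$-body spectrum was $O(\min\{K,n^b\})$ evaluations.

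In this work, we show that the optimal number is $(\ln K)^b$, up to powers of $\ln\ln K$. We evaluate only the combinations of at most $b$ moves from a small random dictionary. These values determine the energies of exponentially many recombined candidates. The main difficulty is to prove that such strongly dependent candidates explore as well as independent ones.

Our construction draws on three earlier ideas. The two-level partition of the sites comes from perfect hashing [12], and essentially the same layout was recently used for hitting-set kernels [13]. The distribution of an entropy deficit among random subsets of sites is in the spirit of min-entropy sampling [14]. The final step uses the spread lemma [15,16].

Section II describes the algorithm, and Section III gives the energy and free-energy bounds. Section IV examines two families of models and proves near-optimality. Section V concludes, and the Appendix proves the upper bounds.

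## II. ALGORITHMS

We first specify the variational distribution and the cost model, and then define the two operators.

### A. Variational framework

Let $\mathcal B_n=\{-1,1\}^n$ and fix $b\ge2$. A $b$-body Hamiltonian has the form

$$
E(s)=\sum_{|I|\le b}J_I\prod_{i\in I}s_i , \tag{2}
$$

with arbitrary real coefficients. The case $b=2$ includes the Ising and Sherrington–Kirkpatrick (SK) models with any external fields. One *evaluation* returns the exact value $E(s)$ at a chosen configuration. The algorithm has no other access to the couplings.

As in VEN, the network supplies a product distribution. We assume that its marginals are rational and that, for a fixed $a\in(0,1/2]$,

$$
p(s)=\prod_{i=1}^n p_i(s_i),\qquad a\le p_i(\pm1)\le1-a . \tag{3}
$$

Nothing is assumed about how the network was trained. Our target is the quantile

$$
E_K=\min\{e:\ p(E\le e)\ge 1/K\}, \tag{4}
$$

which the best of $K$ independent network samples reaches with constant probability. For uniform $p$, it equals $E(s_{\lceil N/K\rceil})$. Throughout, $k=\ln K$.

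### B. Sampling method

The generation operator has four integer parameters $m,t,r,q$ and proceeds in three steps.

1. Assign each site independently and uniformly to one of $m$ *segments*.
2. For each segment, draw $t$ independent *subdivisions*. A subdivision assigns each site of the segment independently and uniformly to one of $r$ *blocks*.
3. For each of the $mtr$ blocks, draw $q$ independent *patterns* from the restriction of $p$ to that block.

A *move* overwrites a block with one of its patterns. A *candidate* is specified by choosing one subdivision in every segment and one pattern in each block of the chosen subdivisions. The chosen blocks partition the sites, so these choices define a configuration. We count blocks, moves and candidates by their labels, and allow empty blocks. The number $d$ of moves and the size of the candidate family $\mathcal C$ are

$$
d=mtrq,\qquad |\mathcal C|=(tq^r)^m. \tag{5}
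$$

Each individual candidate has law $p$.

To see why there are two levels, suppose that the target prescribes about $k$ unknown spins. Separating them with one random partition takes about $k^2$ blocks. With alternative subdivisions, an overloaded block can be avoided within its own segment, and nearly $k$ blocks suffice.

The selection operator starts from the current configuration $s$. For a set $U$ of moves on pairwise disjoint blocks, let $s^U$ be the result of applying them to $s$. For $|U|\le b$, define the finite difference

$$
\Delta_U=\sum_{V\subseteq U}(-1)^{|U|-|V|}E(s^V). \tag{6}
$$

If a candidate $x$ consists of the set $G$ of moves, then

$$
E(x)=\sum_{U\subseteq G,\ |U|\le b}\Delta_U . \tag{7}
$$

To prove this, introduce a variable in $\{0,1\}$ for each move of $G$, indicating whether it is applied. Every spin is an affine function of one such variable. Hence $E$ is a multilinear polynomial of degree at most $b$ in these variables, and Möbius inversion identifies its coefficients as the $\Delta_U$. Thus at most $(d+1)^b$ evaluations determine all candidate energies.

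> **Algorithm 1: Recombination sampling**
>
> **Input:** configuration $s$, distribution $p$, target $K$.
>
> 1. Generate the segments, subdivisions and patterns.
> 2. Evaluate $E(s^U)$ for every set $U$ of at most $b$ moves on pairwise disjoint blocks.
> 3. Use Eqs. (6) and (7) to find a candidate $x$ of minimum energy.
> 4. Return whichever of $s$ and $x$ has lower energy.

All evaluations can be made in one parallel round. We choose the parameters as

$$
\begin{gathered}
r=\lceil\ln k\rceil,\qquad t=2r,\qquad m=3\left\lceil\frac{k}{3rL}\right\rceil,\qquad q=\lceil60\,C_0\,r\Lambda\rceil,\\
\ln\Lambda=(1+c\lambda)L+\lambda^{-1}\ln(2e^2r).
\end{gathered} \tag{8}
$$

The absolute constant $C_0$ and the constant $c=c(a)$ are specified in the Appendix. We use two settings of $\lambda$ and $L$:

- **Setting A** economizes on evaluations: $\lambda=L=1$.
- **Setting B** economizes on candidates: for a fixed $\varepsilon\in(0,1]$, take $\lambda=\varepsilon/(c+5)$ and $L=\lambda^{-2}\ln(2e^2r)$.

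## III. UPPER BOUND OF THE ENERGY

The following result holds uniformly in the number of spins and in the couplings.

**Theorem 1.** *Let $p$ satisfy Eq. (3), and let $K$ exceed a threshold depending only on $a$ and, in Setting B, on $\varepsilon$. In either setting, every fixed set $A\subseteq\mathcal B_n$ with $p(A)\ge1/K$ satisfies*

$$
\mathbb P(\mathcal C\cap A\ne\varnothing)\ge\tfrac13. \tag{9}
$$

*Consequently, for every $b$-body Hamiltonian, Algorithm 1 returns a configuration of energy at most $E_K$ with probability at least $1/3$. Its costs are as follows.*

- *In Setting A, it uses $O_{a,b}(k^b\ln^{3b}k)$ evaluations.*
- *In Setting B, it uses $k^b(\ln k)^{O_{a,b}(\varepsilon^{-2})}$ evaluations, and $|\mathcal C|\le K^{1+\varepsilon}$.*

The proof is in parts (I)–(IV) of the Appendix. Equation (9) requires no structure of $A$. The form of the Hamiltonian enters only through Eq. (7).

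Let $\mathcal T(s)$ now denote the best output of $\lceil3\ln(1/\delta)\rceil$ independent runs. The candidates do not depend on $s$. Therefore, with probability at least $1-\delta$,

$$
E(\mathcal T(s))\le\min\{E(s),E_K\}\qquad\text{for all }s\in\mathcal B_n. \tag{10}
$$

To compare with Eq. (1), take $p$ uniform and a total budget of $Q$ evaluations. Put $Q_\delta=Q/\lceil3\ln(1/\delta)\rceil$. For large $Q_\delta$, Setting A gives $E(\mathcal T(s))\le E(s_M)$ with

$$
M=\left\lceil N\exp\left(-c_b\,\frac{Q_\delta^{1/b}}{\ln^3Q_\delta}\right)\right\rceil , \tag{11}
$$

where $c_b>0$ depends only on $b$. The inverse-linear decay in Eq. (1) becomes a stretched exponential, and the factor $\ln N$ disappears.

The averaged bound of Ref. [4] improves in the same way. On the event in Eq. (10), every distribution $\mu$ of starting configurations satisfies

$$
\mathbb E_\mu[E(\mathcal T(s))]\le\sum_{i<M}\mu(s_i)E(s_i)+\Big(1-\sum_{i<M}\mu(s_i)\Big)E(s_M), \tag{12}
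$$

with $M$ given by Eq. (11).

The saving in evaluations costs little extra arithmetic. In Setting B, enumerating the candidates takes $K^{1+\varepsilon}\operatorname{poly}(k)$ operations, independently of $n$. If $b=2$ and the energies are integers bounded in absolute value by $W\ge2$, Williams's split-and-list method [17] reduces this selection time to $O(K^{0.8}\,W\operatorname{polylog}W)$. Part (IV) of the Appendix gives the details.

The same operators also bound the free energy $F=-\beta^{-1}\ln Z$. Write $\pi(s)=e^{-\beta E(s)}/Z$ for the Boltzmann distribution.

**Corollary.** *Fix $\varepsilon\in(0,1]$ and $\delta\in(0,1/2)$. Suppose we are given $D\ge D_{\rm KL}(\pi\|p)$, larger than a constant depending on $a$ and $\varepsilon$. Set $R=(\lceil3/\varepsilon\rceil+1)\lceil3\ln(1/\delta)\rceil$. Using $R\,D^b(\ln D)^{O_{a,b}(\varepsilon^{-2})}$ evaluations, one can compute $\widehat F$ such that, with probability at least $1-2\delta$,*

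$$
F\le\widehat F\le F+\beta^{-1}\big[7\varepsilon D+\ln(R/\delta)\big]. \tag{13}
$$

The proof is in part (V) of the Appendix. Direct importance sampling needs about $\exp D_{\rm KL}(\pi\|p)$ samples when the log-weights concentrate [3]. Our estimate is coarser than a converged importance-sampling estimate, but its number of evaluations is polynomial in $D$ and independent of $n$.

## IV. ANALYTICAL DEMONSTRATIONS

We give two analytical examples and report no simulations. The first shows why the choice of generation operator matters. The second shows that Theorem 1 is nearly optimal.

### A. 2D Ising Model

Consider $E=-\sum_{\langle i,j\rangle}s_is_j$ on a periodic square lattice of even side, with $n$ sites. Flipping one sublattice reverses the energy, so $E(s_{N/2})\le0$.

The checkerboard configuration has energy $2n$, and one spin flip changes the energy by at most $8$. Starting there, every candidate obtained by flipping fewer than $n/4$ spins has positive energy, however many candidates are generated. Yet Eq. (1) promises nonpositive energy once $Q\ge4\ln(N/\delta)$.

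Equation (1) thus needs the independent uniform candidates assumed in its proof. It does not hold in general for the operator of Ref. [4] that flips a fixed number of spins. Equation (10) holds for Algorithm 1 as stated, from every starting configuration.

### B. Densely Coupled Models

**Theorem 2.** *Fix $b\ge2$, let $p$ be uniform, and let $n\ge\log_2K$. Suppose that a randomized adaptive algorithm returns energy at most $E_K$ with probability at least $1/3$ for every $b$-body Hamiltonian. Then it uses $\Omega_b(k^b/\ln k)$ evaluations in the worst case.*

The proof is a standard reduction from set disjointness, like those used for distributed optimization [18]. We use the theorem that deciding whether two separately held subsets of an $\ell$-element set intersect requires $\Omega(\ell)$ bits of communication, even with shared randomness and error probability $1/3$ [19].

*Proof.* Put $u=\lfloor(\log_2K)/b\rfloor$. Arrange $bu$ spins in $b$ groups of size $u$, and write $o_{ji}=(1+s_{ji})/2$. For $U,V\subseteq\{1,\dots,u\}^b$, define

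$$
E=(2u^b+1)\sum_{j=1}^b\Big(\sum_{i=1}^uo_{ji}-1\Big)^2-\sum_{\mathbf i}\big(\mathbf 1_U(\mathbf i)+\mathbf 1_V(\mathbf i)\big)\prod_{j=1}^bo_{ji_j}. \tag{14}
$$

This is a $b$-body Hamiltonian. Its value is positive unless each group has exactly one occupied site. Hence its minimum is $-2$ if $U\cap V\ne\varnothing$, and is at least $-1$ otherwise. Only $bu$ spins enter, so the ground states have probability at least $2^{-bu}\ge1/K$. Thus $E_K$ is the ground-state energy.

Two parties holding $U$ and $V$ can simulate an evaluation by exchanging their contributions to the second sum, using $O_b(\ln u)$ bits. They run the algorithm three times and evaluate its outputs. They report an intersection if an output has energy $-2$, and err with probability at most $(2/3)^3<1/3$. The number of evaluations is therefore $\Omega_b(u^b/\ln u)$. ∎

Neither hypothesis of Theorem 1 can be dropped.

- Without bounded interaction order, the energy can single out one hidden assignment of $\lfloor\log_2K\rfloor$ spins. Finding it takes $\Omega(K)$ evaluations.
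- Without a fixed bound on the marginals, use Eq. (14) with $n=bu$ and $p(o_{ji}=1)=1/u$. Each configuration with one occupied site per group has probability at least $(eu)^{-b}$. For $K=(eu)^b$, the same reduction requires $\Omega_b(K/\ln K)$ evaluations.

## V. CONCLUSIONS AND DISCUSSIONS

We have determined, up to powers of $\ln\ln K$, how many energy evaluations are needed to match the best of $K$ samples from a variational product distribution. For $b$-body Hamiltonians the answer is $(\ln K)^b$. One round of generation and selection attains it, independently of the system size.

The result is a worst-case asymptotic bound, and we have not optimized its constants. It improves on complete interpolation when $k\ln^3k\ll n$. Selection still takes time polynomial in $K$, so the result does not give a polynomial-time algorithm for exact ground states. For typical SK instances, specialized message passing reaches extensive energies in polynomial time [20].

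Two questions remain open. One is the exact power of $\ln\ln K$ in the evaluation cost. The other is whether similar operators exist for correlated variational distributions, where independent patterns can no longer be joined freely.

## APPENDIX: PROOF OF THE UPPER BOUNDS

Fix $A\subseteq\mathcal B_n$ with $p(A)\ge e^{-k}$, and define

$$
h=\ln(1/a),\qquad c_1=\tfrac12e^{1/a},\qquad c=10(2+h)\,c_1(1+a^{-2}).
$$

Terms written $o(1)$ vanish as $k\to\infty$, uniformly in $n$, $p$ and $A$. For large $k$, we have $m\le k$ and $2\le mr\le k^2$.

### (I) Information carried by a set of sites

Draw $x$ from $p(\cdot\mid A)$ and reveal its spins in order. Define

$$
z_i(x)=\frac{\mathbb P(x_i\mid x_1,\dots,x_{i-1})}{p_i(x_i)},
$$

with $z_i=1$ after a prefix of probability zero. For every prefix, $\sum_{x_i}p_i(x_i)z_i(x)=1$.

For $x\in A$, put $\xi_i=\ln z_i(x)$. We call $\xi(S)=\sum_{i\in S}\xi_i$ the *load* of a set $S$ of sites. Equation (3) and the chain rule give

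$$
\xi_i\le h,\qquad \sum_i\xi_i=\ln\frac1{p(A)}\le k. \tag{A1}
$$

We need two further properties. The first is

$$
\mathbb E\sum_i\xi_i^2\le(2+h)k. \tag{A2}
$$

For $v\le h$ we have $e^{-v}-1+v\ge v^2/(2+h)$. For $v\le0$, this follows from the Taylor series. For $v\ge0$, it follows from $(2+v)e^{-v}-2+v\ge0$, whose left side vanishes at zero and is nondecreasing. Conditioning on the prefix shows that $\mathbb E e^{-\xi_i}\le1$. Hence $\mathbb E\xi_i^2\le(2+h)\mathbb E\xi_i$, and summing proves Eq. (A2).

The second property is that, for every fixed set $S$, pattern $y$ on $S$ and real $w$,

$$
\mathbb P\big(x_S=y,\ \xi(S)\le w\big)\le e^w\,p_S(y), \tag{A3}
$$

where $p_S(y)=\prod_{i\in S}p_i(y_i)$. Indeed, a configuration $x$ has probability $\prod_ip_i(x_i)z_i(x)$. On the event in question, the factors with $i\in S$ have product at most $e^wp_S(y)$. The probability is therefore at most

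$$
e^wp_S(y)\sum_{x:\,x_S=y}\ \prod_{i\notin S}p_i(x_i)z_i(x).
$$

Summing over the free spins from last to first shows that this sum equals one.

### (II) Balanced subdivisions

Call the segments and subdivisions together the *geometry*. They are drawn independently of $x$. A subdivision is *balanced for $x$* if each of its blocks has load at most $\ln\Lambda$. Call $x$ *balanced* if every segment has such a subdivision.

By Eq. (A2) and Markov's inequality, with probability at least $9/10$,

$$
\sum_i\xi_i^2\le10(2+h)k. \tag{A4}
$$

Fix such an $x$, and put $g_i=e^{\lambda\xi_i}-1$. Since $0<\lambda\le1$, both $\lambda\xi_i$ and $g_i$ are at most $1/a$. The mean value theorem gives $|g_i|\le\lambda|\xi_i|/a$. Applying the inequality $e^v-1\le v+c_1v^2$, valid for $v\le1/a$, first to $g_i$ and then to $\lambda\xi_i$ gives

$$
\sum_i(e^{g_i}-1)\le\lambda\sum_i\xi_i+c_1(1+a^{-2})\lambda^2\sum_i\xi_i^2\le\lambda(1+c\lambda)k.
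$$

A given segment $S$ contains each site independently with probability $1/m$. Since $k/m\le rL$,

$$
\mathbb E\exp\Big(\sum_{i\in S}g_i\Big)=\prod_i\Big(1+\frac{e^{g_i}-1}{m}\Big)\le e^{\lambda(1+c\lambda)rL}.
$$

Thus, except with probability $e^{-2r}\le k^{-2}$,

$$
\sum_{i\in S}g_i\le\lambda(1+c\lambda)rL+2r. \tag{A5}
$$

Condition on a segment satisfying Eq. (A5). A given block $B$ of one of its subdivisions contains each site of $S$ independently with probability $1/r$. Therefore

$$
\mathbb E e^{\lambda\xi(B)}=\prod_{i\in S}\Big(1+\frac{g_i}{r}\Big)\le e^{\lambda(1+c\lambda)L+2}=\frac{\Lambda^\lambda}{2r}.
$$

Markov's inequality gives $\mathbb P(\xi(B)>\ln\Lambda)\le1/(2r)$. Each subdivision is consequently balanced with probability at least $1/2$. All $t=2r$ independent subdivisions fail with probability at most $4^{-r}\le k^{-\ln4}$.

Taking a union bound over the segments and averaging over $x$, we obtain

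$$
\mathbb P(x\text{ is not balanced})\le\tfrac1{10}+m(k^{-2}+k^{-\ln4})\le\tfrac18
$$

for large $k$. By Markov's inequality once more, with probability at least $3/4$ the geometry satisfies

$$
\mathbb P(x\text{ is balanced}\mid\text{geometry})\ge\tfrac12. \tag{A6}
$$

### (III) The candidates hit the target

We use the following published result.

**Spread lemma [15,16].** *There is an absolute constant $C_0\ge1$ with the following property. Let $Y$ be a random $\ell$-element subset of a finite set $X$, with $\ell\ge2$. Suppose that $\mathbb P(H\subseteq Y)\le\rho^{|H|}$ for every $H\subseteq X$. Retain each element of $X$ independently with a common probability of at least $C_0\rho\ln\ell$. Then, with probability at least $1/2$, the retained set contains a possible value of $Y$.*

This is Theorem 1.1 of Ref. [16], applied to the increasing family generated by the values of $Y$. The hypothesis bounds the fractional expectation threshold of that family by $\rho$.

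Fix a geometry satisfying Eq. (A6). We first represent the patterns by uniform random seeds. Let $\nu$ be a common denominator of the marginals, and let $\Omega=\{1,\dots,\nu\}^n$. A seed $\omega\in\Omega$ produces spin $+1$ at site $i$ exactly when $\omega_i\le\nu p_i(+1)$. A uniform seed then produces a sample of $p$. Exactly $|\Omega|p_B(y)$ seeds produce a given pattern $y$ on a block $B$. Replacing $\nu$ by a multiple makes $|\Omega|$ as large as we wish.

Let $X$ consist of all pairs $(B,\omega)$, where $B$ is a labelled block and $\omega\in\Omega$. Construct a random subset $Y$ as follows.

1. Draw $x$ from $p(\cdot\mid A)$, conditioned further on being balanced.
2. In every segment, choose the first subdivision balanced for $x$.
3. For each of the resulting $mr$ blocks, independently choose a uniform seed $\omega_B$ among those producing $x_B$.

Let $Y$ consist of these $mr$ pairs $(B,\omega_B)$.

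Consider a set $H=\{(B_1,\omega^1),\dots,(B_j,\omega^j)\}$, with $j\ge1$, that has positive probability of lying in $Y$. Its blocks have distinct labels and are disjoint. Its seeds therefore prescribe a pattern $y$ on $S=B_1\cup\dots\cup B_j$.

The event $H\subseteq Y$ requires $x_S=y$ and $\xi(S)\le j\ln\Lambda$. By Eqs. (A3) and (A6), these two conditions have probability at most $2\Lambda^jp_S(y)$. Given $x$, the specified seeds are chosen with probability at most $\prod_{l=1}^j(|\Omega|p_{B_l}(y_{B_l}))^{-1}$. Since $p$ is a product distribution,

$$
\mathbb P(H\subseteq Y)\le2\left(\frac{\Lambda}{|\Omega|}\right)^j\le\left(\frac{2\Lambda}{|\Omega|}\right)^j. \tag{A7}
$$

The spread lemma thus applies with $\rho=2\Lambda/|\Omega|$ and $\ell=mr$.

It remains to compare its retained set with the patterns drawn by the algorithm. Put $\tau=4C_0\Lambda\ln(mr)$, and take $|\Omega|\ge\tau$. Give each block an infinite sequence of independent uniform seeds, of which the algorithm uses the first $q$. Independently for each block, retain an initial portion of Poisson length with mean $\tau$. Every element of $X$ is then retained independently with probability

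$$
1-e^{-\tau/|\Omega|}\ge\frac{\tau}{2|\Omega|}=C_0\rho\ln(mr).
$$

With probability at least $1/2$, the retained set contains a possible value of $Y$.

Since $\ln(mr)\le2r$ and $8e^2<60$, we have $q\ge e^2\tau$. A Poisson length exceeds $q$ with probability at most $(e\tau/q)^q\le e^{-q}$. The probability that this happens for any block is at most

$$
mtr\,e^{-q}\le2kr^2k^{-60}=o(1).
$$

Hence, with probability at least $1/2-o(1)$, the algorithm's seeds contain a possible value of $Y$. Such a value specifies one subdivision per segment and one pattern per chosen block. The resulting candidate is a configuration in $A$.

Averaging over the geometry gives a success probability of at least $\frac34(\frac12-o(1))\ge\frac13$ for large $k$. This proves Eq. (9). Taking $A=\{s:E(s)\le E_K\}$ and using Eq. (7) proves the energy bound in Theorem 1.

### (IV) Costs

In Setting A, $m=O(k/r)$, $\Lambda=O_a(r)$ and $q=O_a(r^2)$. Hence $d=mtrq=O_a(k\ln^3k)$. The bound $(d+1)^b$ gives the stated number of evaluations.

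In Setting B, $\ln\Lambda=(1+(c+1)\lambda)L$. For large $k$,

$$
\ln q\le\ln\Lambda+2\lambda^2L\le(1+(c+3)\lambda)L,\qquad \ln t\le\lambda^2L.
$$

Thus $q=r^{O_a(\varepsilon^{-2})}$ and $d\le k(\ln k)^{O_a(\varepsilon^{-2})}$. Since $rL=o(k)$, we also have

$$
\ln|\mathcal C|=m(\ln t+r\ln q)\le(k+3rL)\big(1+(c+4)\lambda\big)\le(1+\varepsilon)k.
$$

This completes the proof of Theorem 1. ∎

For the faster selection when $b=2$, split the segments into three equal groups. Each group has $P=|\mathcal C|^{1/3}$ joint choices, denoted $y_1,y_2,y_3$. Write $\circ$ for a group left as in $s$, and define

$$
\begin{aligned}
w_{12}&=E(y_1,y_2,\circ)-E(y_1,\circ,\circ),\\
w_{23}&=E(\circ,y_2,y_3)-E(\circ,y_2,\circ),\\
w_{13}&=E(y_1,\circ,y_3)-E(\circ,\circ,y_3).
\end{aligned}
$$

Then $E(y_1,y_2,y_3)=E(s)+w_{12}+w_{23}+w_{13}$. The three $P\times P$ tables follow from the $\Delta_U$ in $P^2\operatorname{poly}(k)$ operations. Their entries are integers bounded by $2W$.

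The min-plus product of two such tables takes $O(P^{2.372}\,W\operatorname{polylog}W)$ time [21,22]. The product of $w_{12}$ and $w_{23}$, added to $w_{13}$, identifies an optimal pair $(y_1,y_3)$. A scan then finds $y_2$. For $\varepsilon=0.01$, we have $2.372(1+\varepsilon)/3<0.8$, which gives the time stated in Section III.

### (V) The free energy

The function $\widetilde E(s)=\beta E(s)+\ln p(s)$ is a $b$-body Hamiltonian, and each of its values costs one evaluation of $E$. Put

$$
\phi(s)=\ln\frac{\pi(s)}{p(s)}=-\widetilde E(s)-\ln Z.
$$

For each $j=0,\dots,\lceil3/\varepsilon\rceil$, run Setting B on $\widetilde E$ with $K_j=e^{(j+1)\varepsilon D}$, repeating it $\lceil3\ln(1/\delta)\rceil$ times. There are $R$ runs, and $\ln K_j\le5D$, so the number of evaluations is as claimed. If $x$ denotes the best candidate of a run, define

$$
\beta\widehat F=\min_{\rm runs}\Big[\widetilde E(x)+\ln\frac{R|\mathcal C|}{\delta}\Big].
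$$

Each candidate has law $p$, and $\mathbb E_pe^\phi=1$. Markov's inequality and a union bound show that, with probability at least $1-\delta$, every candidate of every run satisfies $\phi\le\ln(R|\mathcal C|/\delta)$. On this event $\widehat F\ge F$.

For the other inequality, note that $\pi(\phi<-v)\le e^{-v}$ for $v\ge0$. The negative part of $\phi$ therefore has mean at most one under $\pi$. Since $\mathbb E_\pi\phi\le D$, its positive part has mean at most $D+1$. For large $D$,

$$
\pi(-\varepsilon D\le\phi<3D)\ge1-e^{-\varepsilon D}-\frac{D+1}{3D}\ge\frac13.
$$

The sets $A_j=\{(j-1)\varepsilon D\le\phi<j\varepsilon D\}$ cover this event, and there are at most $5/\varepsilon$ of them. Some $j$ therefore has $\pi(A_j)\ge\varepsilon/15$. For this $j$ and large $D$,

$$
p(A_j)\ge\frac{\varepsilon}{15}e^{-j\varepsilon D}\ge\frac1{K_j}.
$$

By Eq. (9), with probability at least $1-\delta$, some run at this scale has a candidate in $A_j$. Its best candidate satisfies $\phi(x)\ge(j-1)\varepsilon D$. Consequently,

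$$
\beta(\widehat F-F)\le-(j-1)\varepsilon D+(1+\varepsilon)(j+1)\varepsilon D+\ln\frac R\delta\le7\varepsilon D+\ln\frac R\delta .
$$

Both inequalities hold with probability at least $1-2\delta$, which proves Eq. (13). ∎
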